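\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{color}
\definecolor{shadecolor}{gray}{0.95}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\def\ZM{{\mathbb{Z}}}
\def\EC{{\mathcal{E}}}
\def\HC{{\mathcal{H}}}
\def\RC{{\mathcal{R}}}
\def\VC{{\mathcal{V}}}
\def\G{\Gamma}
\def\g{\gamma}
\def\La{\Lambda}
\def\ph{\varphi}
\def\s{\sigma}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\prel{\leqslant_L}
\def\finl{~$\blacksquare$}
\newcommand{\greybox}[1]{\begin{center}\fcolorbox{black}{shadecolor}{%
\begin{minipage}{0.85\textwidth}#1\end{minipage}}\end{center}\medskip}

\begin{document}

\baselineskip=16pt

\title[Vogan classes]{Vogan classes are unions of cells: a short proof}
\author{Claude}
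\date{Autonomous unpublished manuscript}


\begin{abstract}
Bonnaf\'e and Geck showed that generalized $*$-operations permute left cells for arbitrary
positive weights, so that Vogan classes are unions of cells. We derive this from the definition
of the Kazhdan-Lusztig basis by one induction on the length, which also proves Geck's theorem
on the induction of cells.
\end{abstract}

\maketitle

The left cells of a Coxeter group $W$ are hard to compute, and one of the best tools for
separating them is Vogan's generalized $\tau$-invariant~\cite{vogan}. It records the right descent
sets of all the elements reached from a given one by $*$-operations. For equal parameters, these
operations permute the left cells by~\cite[\S4]{KL}. For unequal parameters, this is due to
Bonnaf\'e~\cite{bonnafe} and, independently, to Geck~\cite{geck tau}; see also their joint
paper~\cite{BG}. The main theorem behind it says that a bijection between two left cells of a
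parabolic subgroup $W_I$ which is an isomorphism of cell modules keeps this property when it is
extended to $W$, coset by coset.

The proofs in~\cite{bonnafe,BG,geck tau} have two stages. The first is Geck's induction
theorem~\cite{geck induction}, which rests on the construction of relative Kazhdan-Lusztig
polynomials. The second compares two induced modules, either through these
polynomials~\cite[\S3]{geck relative} or through a general theorem on canonical
bases~\cite[\S1]{bonnafe}.

We replace both stages by Theorem~\ref{theo:key}, whose proof takes about ten lines. Applied to
a left ideal, it is Geck's induction theorem. Applied to the \emph{graph} of an isomorphism of cell
modules, it is the main theorem of~\cite{bonnafe} (Theorem~\ref{theo:main} below). We also include
the dihedral computation needed for Vogan classes (Theorem~\ref{theo:vogan}). Thus the only result of
Kazhdan-Lusztig theory that we quote is the one which defines the basis $(C_w)$.

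\bigskip

\noindent{\bf Commentary.} What is offered as new is the proof. Theorem~\ref{theo:key} is close, as a
statement, to Hahn's functoriality~\cite{hahn} of the Howlett-Yin induction of $W$-graphs~\cite{HY}.
Recovering an element $d$ from $d-\overline{d}$, as in Lemma~\ref{lem:positive}, is the device
of Lusztig's construction of $(C_w)$ in~\cite{lusztig left}. The products $T_xC_u$ come
from~\cite{geck induction}, and the dihedral formulas can be found in~\cite[\S7]{lusztig}.

\bigskip

\noindent{\bf Notation.} Throughout, $(W,S)$ is any Coxeter system, with length function $\ell$.
For $s\in S$, the inequality $ws<w$ stands for $\ell(ws)<\ell(w)$, and likewise on the left. We put
$\RC(w)=\{s\in S\mid ws<w\}$. Let $\G$ be a totally ordered abelian group, and let
$\ph:S\to\G_{>0}$ take equal values on generators which are conjugate in $W$. We write
$A=\bigoplus_{\g\in\G}\ZM v^\g$ for the group ring of $\G$, and $A_{>0}$, $A_{\ge0}$ for the $\ZM$-spans
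of the $v^\g$ with $\g>0$, $\g\ge0$ respectively.

\section{Preliminaries}\label{section:prelim}

\subsection{Kazhdan-Lusztig basis}
The Hecke algebra $\HC$ is free over $A$ on $(T_w)_{w\in W}$, with $T_yT_w=T_{yw}$ when lengths add and
$T_s^2=1+(v^{\ph(s)}-v^{-\ph(s)})T_s$ for $s\in S$. It has a ring involution given by
$\overline{v^\g}=v^{-\g}$ and $\overline{T_s}=T_s-v^{\ph(s)}+v^{-\ph(s)}$. Expanding along a
reduced expression gives
\begin{equation}\label{eq:bar}
T_w-\overline{T_w}\in\sum_{\ell(y)<\ell(w)}A\,T_y .
\end{equation}
Let $\HC_{>0}=\bigoplus_w A_{>0}T_w$. Here is the result that we quote
(\cite[Theorem~1.1]{KL}, \cite[Proposition~2]{lusztig left}, \cite[Theorem~5.2]{lusztig}).

\begin{theo}[Kazhdan-Lusztig, Lusztig]\label{theo:kl}
For each $w\in W$, exactly one element $C_w$ of $T_w+\HC_{>0}$ satisfies $\overline{C_w}=C_w$.
It lies in $T_w+\sum_{\ell(y)<\ell(w)}A_{>0}T_y$.
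\end{theo}

We follow the convention of~\cite{bonnafe}. One passes to the convention with negative exponents
by the ring automorphism $v^\g T_w\mapsto(-1)^{\ell(w)}v^{-\g}T_w$. By unitriangularity,
$(C_w)_{w\in W}$ is an $A$-basis of $\HC$ and
$$\HC_{>0}=\bigoplus_{w\in W}A_{>0}\,C_w .$$

\subsection{Graded submodules}
We grade the $A$-module $\HC$ by giving $v^\g C_w$ the degree $\g$. (This is not a grading of
algebras.) The grading and the involution extend coordinatewise to $\HC^n$; only $n=1$ and $n=2$ will
be used. The involution fixes the elements of degree $0$ and exchanges the degrees $\g$ and $-\g$, while
$\HC_{>0}^n$ is the part of positive degree.

An $A$-submodule of $\HC^n$ is \emph{graded} if it is spanned over $A$ by elements of degree $0$.
It then contains the homogeneous components of each of its elements.

\begin{lem}\label{lem:positive}
Let $N\subset\HC^n$ be a graded $A$-submodule and let $d\in\HC_{>0}^n$. If $d-\overline{d}\in N$, then
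$d\in N$.
\end{lem}

\begin{proof}
The element $d$ is the sum of the components of positive degree of $d-\overline{d}$.
\end{proof}

\subsection{Cells}\label{sub:cells}
The preorder $\prel$ is generated by the relations $y\prel w$, where $C_y$ occurs in $hC_w$ for some
$h\in\HC$. Its equivalence classes are the \emph{left cells}. For $E\subset W$, put
$\HC[E]=\bigoplus_{w\in E}A\,C_w$. We call $E$ \emph{closed} if $\HC[E]$ is a left ideal, that is, if
$y\prel w$ and $w\in E$ imply $y\in E$.

We call $\La\subset W$ \emph{locally closed} if $\La=E\setminus F$ for some closed sets $F\subset E$.
Every left cell is locally closed. The $\HC$-module
$$M(\La)=\HC[E]/\HC[F]$$
has as a basis the images $c_w$ of the $C_w$, for $w\in\La$. The coefficient of $c_y$ in $hc_w$ is that of
$C_y$ in $hC_w$, so the choice of $E$ and $F$ does not matter.

If $y\prel z\prel w$ with $y,w\in\La$, then $z\in E$ and $z\notin F$, so $z\in\La$. Hence $\La$ is a
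union of left cells, and a chain of generating relations between two elements of $\La$ stays in $\La$.
In particular, \emph{the restriction of $\prel$ to $\La$ is determined by the module $M(\La)$ with
its basis.}

\section{The main result}\label{section:key}

\subsection{Parabolic subgroups}
Let $I\subset S$. The subgroup $W_I=\langle I\rangle$ has Hecke algebra
$\HC_I=\bigoplus_{u\in W_I}A\,T_u$, whose Kazhdan-Lusztig basis is $(C_u)_{u\in W_I}$ by uniqueness.
The definitions of \S\ref{sub:cells} apply to $W_I$ and $\HC_I$; we then say ``closed in $W_I$''
and write $M^I(\La)$.

Let $X_I=\{x\in W\mid \RC(x)\cap I=\varnothing\}$. Each element of $W$ is uniquely a product $xu$ with
$x\in X_I$ and $u\in W_I$, and $\ell(xu)=\ell(x)+\ell(u)$. For $x\in X_I$, define an $A$-linear map
$$\iota_x:\HC_I\longrightarrow\HC,\qquad C_u\longmapsto C_{xu},$$
and apply it coordinatewise to $\HC_I^n$. It preserves degrees. Since $T_xC_u$ and $C_{xu}$ both lie in
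$T_{xu}+\HC_{>0}$, we have
\begin{equation}\label{eq:congruence}
T_x\,j-\iota_x(j)\in\HC_{>0}^n\qquad\text{for every $j\in\HC_I^n$ of degree $0$.}
\end{equation}

\begin{theo}\label{theo:key}
Let $J$ be a left $\HC_I$-submodule of $\HC_I^n$ which is graded. Then the $\HC$-submodule of $\HC^n$
generated by $J$ is
$$\HC J=\sum_{x\in X_I}T_xJ=\sum_{x\in X_I}\iota_x(J).$$
\end{theo}

\begin{proof}
For $k\ge0$, put
$$N_k=\sum_{x\in X_I,\ \ell(x)<k}T_xJ\qquad\text{and}\qquad
N_k'=\sum_{x\in X_I,\ \ell(x)<k}\iota_x(J).$$
The module $N_k'$ is graded. The module $N_k$ contains $T_wJ$ for all $w\in W$ with $\ell(w)<k$,
because $T_{xu}J=T_xT_uJ\subset T_xJ$. So it suffices to show that $N_k=N_k'$, which we do by induction,
starting from $N_0=N_0'=0$.

Assume that $N_k=N_k'$. Take $x\in X_I$ of length $k$ and $j\in J$ of degree $0$, and put
$d=T_xj-\iota_x(j)$. Then $d\in\HC_{>0}^n$ by~\eqref{eq:congruence}. The involution fixes $j$ and
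$\iota_x(j)$, so~\eqref{eq:bar} gives
$$d-\overline{d}=(T_x-\overline{T_x})\,j\in N_k .$$
As $N_k=N_k'$ is graded, $d\in N_k$ by Lemma~\ref{lem:positive}. These elements $j$ span $J$, so
$N_k+T_xJ=N_k'+\iota_x(J)$. Summing over $x$ gives $N_{k+1}=N_{k+1}'$.
\end{proof}

\subsection{Induction of cells}
For $n=1$ and $J=\HC[E]$, the theorem reads as follows.

\begin{coro}[Geck]\label{coro:geck}
If $E$ is closed in $W_I$, then $X_IE$ is closed in $W$ and
$\HC[X_IE]=\sum_{x\in X_I}T_x\,\HC[E]$.
\end{coro}

For instance, let $t\in S$. We have $C_t=T_t-v^{\ph(t)}$ and $C_t^2=-(v^{\ph(t)}+v^{-\ph(t)})C_t$, so $\{t\}$ is
closed in $\{1,t\}$. Therefore \emph{the set $D_t=\{w\in W\mid wt<w\}$ is closed}, and
\begin{equation}\label{eq:descent}
\HC[D_t]=\HC C_t=\bigoplus_{z\in D_t}A\,(T_z-v^{\ph(t)}T_{zt}).
\end{equation}
In particular, $\RC$ is constant on left cells.

\section{Generalized $*$-operation}\label{section:star}

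\greybox{{\bf Hypothesis and notation.} {\it Throughout this section, $I$ is a subset of $S$ and
$\La_i=E_i\setminus F_i$ for $i=1,2$, where $F_i\subset E_i$ are closed in $W_I$. We are given a
bijection $\s:\La_1\to\La_2$ such that:
\begin{itemize}
\item[{\rm (V)}] $c_u\mapsto c_{\s(u)}$ defines an isomorphism of $\HC_I$-modules from
$M^I(\La_1)$ to $M^I(\La_2)$.
\end{itemize}
We define $\s^L:X_I\La_1\to X_I\La_2$ by $\s^L(xu)=x\s(u)$.}}

By Corollary~\ref{coro:geck}, the set $X_I\La_i=X_IE_i\setminus X_IF_i$ is locally closed in $W$, and
$M(X_I\La_i)=\HC[X_IE_i]/\HC[X_IF_i]$ is spanned over $A$ by the $T_xc_u$, for $x\in X_I$ and $u\in\La_i$.

\begin{theo}[Bonnaf\'e, Geck]\label{theo:main}
The $A$-linear bijection
$$\s_*:M(X_I\La_1)\longrightarrow M(X_I\La_2),\qquad c_w\longmapsto c_{\s^L(w)},$$
is $\HC$-linear. Consequently, it is the unique $A$-linear map which sends $T_xc_u$ to $T_xc_{\s(u)}$ for
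all $x\in X_I$ and $u\in\La_1$.
\end{theo}

\begin{proof}
Let $J\subset\HC[E_1]\times\HC[E_2]$ be the inverse image of the graph of the isomorphism in~(V).
It is an $\HC_I$-submodule of $\HC_I^2$. It is graded, being spanned over $A$ by
$$(C_u,C_{\s(u)})\ \ (u\in\La_1),\qquad (C_u,0)\ \ (u\in F_1),\qquad (0,C_u)\ \ (u\in F_2).$$
By Theorem~\ref{theo:key}, the $\HC$-module $\HC J$ is spanned over $A$ by
$$(C_w,C_{\s^L(w)})\ \ (w\in X_I\La_1),\quad (C_w,0)\ \ (w\in X_IF_1),\quad (0,C_w)\ \ (w\in X_IF_2).$$
Its image in $M(X_I\La_1)\times M(X_I\La_2)$ is therefore the graph of $\s_*$. So this graph is an
$\HC$-submodule, which means that $\s_*$ is $\HC$-linear.
\end{proof}

\begin{coro}\label{coro:cells}
For $y,w\in X_I\La_1$, we have $y\prel w$ if and only if $\s^L(y)\prel\s^L(w)$. Thus $\s^L$ maps each
left cell $\La\subset X_I\La_1$ onto a left cell, and $c_w\mapsto c_{\s^L(w)}$ defines an isomorphism
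of $\HC$-modules $M(\La)\simeq M(\s^L(\La))$.
\end{coro}

\begin{proof}
By Theorem~\ref{theo:main}, the coefficient of $C_y$ in $hC_w$ equals that of $C_{\s^L(y)}$ in
$hC_{\s^L(w)}$, for every $h\in\HC$. All the assertions now follow from \S\ref{sub:cells}.
\end{proof}

When $\La_1$ and $\La_2$ are disjoint, we turn $\s^L$ into an involution of $W$ by using its inverse on
$X_I\La_2$ and the identity outside $X_I\La_1\cup X_I\La_2$. Each of the three pieces is a union of left
cells. So, by Corollary~\ref{coro:cells}, \emph{this involution permutes the left cells of $W$} and induces
isomorphisms between their modules.

\bigskip

\noindent{\sc Remark - } In~\cite[\S3]{bonnafe}, $\La_1$ and $\La_2$ are left cells of $W_I$, neither of
which is strictly below the other. Take for $F_1=F_2$ the set of elements of $W_I$ strictly below one of
them, and $E_i=F_i\cup\La_i$. Then Theorem~\ref{theo:main} is~\cite[Theorem~3.1]{bonnafe}, and the previous
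paragraph is~\cite[Theorem~3.2 and Corollary~3.3]{bonnafe}. As in~\cite{BG,geck tau}, the relative position of
the two cells plays no role here, so Corollary~\ref{coro:cells} also
gives~\cite[Theorem~6.2(a)]{BG}.\finl

\section{Generalized Vogan classes}

\subsection{Dihedral parabolic subgroups}
Let $I=\{s,t\}\subset S$, where $st$ has finite order $m\ge3$, and assume that $a=\ph(s)\le b=\ph(t)$.
Everything in this subsection takes place in $W_I$ and $\HC_I$. Write $w_0$ for the longest element,
and $R_r=\{w\in W_I\mid\RC(w)=\{r\}\}$ for $r\in I$, so that
$$W_I=\{1\}\sqcup R_s\sqcup R_t\sqcup\{w_0\}.$$
By~\eqref{eq:descent}, the sets $R_s\cup\{w_0\}$ and $R_t\cup\{w_0\}$ are closed, and hence so is
their intersection $\{w_0\}$.

\begin{lem}\label{lem:product}
If $w\in R_t$, then
$$C_wC_s=\begin{cases}
C_{ws}+C_{wt}&\text{if $a=b$ and $w\neq t$,}\\
C_{ws}&\text{otherwise.}
\end{cases}$$
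\end{lem}

\begin{proof}
By~\eqref{eq:descent} and Theorem~\ref{theo:kl}, we have
$C_w=\sum_{z\in R_t}p_z(T_z-v^bT_{zt})$, with $p_w=1$ and $p_z\in A_{>0}$ for $z\neq w$. (There is no term
$z=w_0$, since $\ell(w_0)>\ell(w)$.) Now $T_yC_s$ equals $T_{ys}-v^aT_y$ if $ys>y$, and $T_{ys}-v^{-a}T_y$ if
$ys<y$. For $z\in R_t$, we have $zt\in R_s$ unless $z=t$, so
$$(T_z-v^bT_{zt})\,C_s=T_{zs}-v^aT_z-v^bT_{zts}+v^{b\pm a}\,T_{zt},$$
with the sign $+$ exactly when $z=t$. All these coefficients lie in $A_{\ge0}$, so only $z=w$ contributes to
$C_wC_s$ modulo $\HC_{>0}$. Thus the two sides of the asserted formula differ by an element of $\HC_{>0}$.
This element is fixed by the involution, so it is zero (Lemma~\ref{lem:positive} with $N=0$).
\end{proof}

Following~\cite[\S4]{bonnafe}, let $\EC_\ph$ consist of the pairs $(s,t)$ of the two kinds below.
Each comes with disjoint sets $\La_s$, $\La_t$ and a bijection $\bigstar_{s,t}:\La_s\to\La_t$.
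\begin{itemize}
\item[(O)] $m$ is odd. Then $a=b$, and we put $\La_s=R_s$, $\La_t=R_t$ and $\bigstar_{s,t}(w)=w_0w$.
\item[(E)] $m$ is even and $a<b$. We put $\La_s=R_s\setminus\{s\}$, $\La_t=R_t\setminus\{w_0s\}$ and
$\bigstar_{s,t}(w)=ws$.
\end{itemize}

\begin{prop}\label{prop:dihedral}
In both cases, $\La_s$ and $\La_t$ are locally closed in $W_I$, and $\bigstar_{s,t}$ satisfies~{\rm (V)}.
\end{prop}

\begin{proof}
\emph{Case} (E). Consider the $\HC_I$-linear map $\rho:\HC[R_t\cup\{w_0\}]\to\HC_I$, $h\mapsto hC_s$.
It sends $C_w$ to $C_{ws}$ for $w\in R_t$, by Lemma~\ref{lem:product}. It sends $C_{w_0}\in\HC_IC_s$ to a
multiple of itself. Hence
$$\operatorname{Im}\rho=\HC[\La_s\cup\{w_0\}]\qquad\text{and}\qquad
\rho^{-1}(A\,C_{w_0})=\HC[\{w_0s,w_0\}].$$
These are left ideals, so $\La_s$ and $\La_t$ are locally closed. Moreover, $\rho$ induces an isomorphism
$M^I(\La_t)\to M^I(\La_s)$, $c_w\mapsto c_{ws}$, whose inverse is the map in~(V).

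\medskip

\emph{Case} (O). We already know that $R_s$ and $R_t$ are locally closed. The $A$-linear
anti-automorphism $T_w\mapsto T_{w^{-1}}$ sends $C_w$ to $C_{w^{-1}}$, by uniqueness. Apply it
to~\eqref{eq:descent} and to Lemma~\ref{lem:product}, in which $s$ and $t$ may now be exchanged. We find that,
for $r\in I$, the action of $C_r$ on $M^I(R_s)$ and on $M^I(R_t)$ is
$$C_r\,c_w=\begin{cases}
-(v^a+v^{-a})\,c_w&\text{if $rw<w$,}\\
c_{sw}+c_{tw}&\text{if $rw>w$,}
\end{cases}$$
where $c_1$ and $c_{w_0}$ are to be read as $0$.

The map $w\mapsto w_0w$ respects these formulas. Indeed, it exchanges $1$ and $w_0$. As $m$ is odd, we have
$w_0s=tw_0$ and $w_0t=sw_0$, so it carries $\{sw,tw\}$ to $\{sw_0w,tw_0w\}$. Finally,
$\ell(sw_0w)=m-\ell(tw)$, so for $w\notin\{1,w_0\}$,
$$sw_0w<w_0w\iff tw>w\iff sw<w,$$
and likewise for $t$. Since $C_s$ and $C_t$ generate $\HC_I$, this proves~(V).
\end{proof}

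\subsection{Vogan classes and cells}
For each $(s,t)\in\EC_\ph$, Section~\ref{section:star} now provides an involution $\bigstar_{s,t}^L$ of $W$.
When $st$ has order $3$, it is the $*$-operation of~\cite[\S4]{KL}, extended by the identity. These
involutions generate a group $\VC_\ph$ of permutations of $W$. As in~\cite{bonnafe}, we put $y$ and $w$ in the
same \emph{generalized Vogan left class} if $\RC(g(y))=\RC(g(w))$ for all $g\in\VC_\ph$.

\begin{theo}[Bonnaf\'e, Geck]\label{theo:vogan}
Every generalized Vogan left class is a union of left cells.
\end{theo}

\begin{proof}
By Proposition~\ref{prop:dihedral} and Corollary~\ref{coro:cells}, the generators of $\VC_\ph$ permute the
left cells, and so does every $g\in\VC_\ph$. If $y$ and $w$ lie in one left cell, then $g(y)$ and $g(w)$
lie in one left cell, on which $\RC$ is constant by~\eqref{eq:descent}.
\end{proof}

\section{Commentaries}

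\subsection{}
The arguments of~\cite{bonnafe,geck induction,geck relative,hahn,HY} work in the basis $(T_xC_u)$, or in its
analogue for an induced module. There the action of the involution is only triangular, and one sets up a
relative version of Theorem~\ref{theo:kl} in order to deal with it. We work in the basis $(C_w)$, which is
already available and in which the involution acts on coefficients only. This is why no relative
polynomials and no second canonical basis are needed. The Bruhat order, Deodhar's Lemma and the general
formula for $C_sC_w$ are not used either.

\subsection{}
The bijectivity of $\s$ plays no role in the graph argument of Theorem~\ref{theo:main}. Suppose that
$c_u\mapsto\sum_{u'}n_{u',u}\,c_{u'}$ is an $\HC_I$-linear map $M^I(\La_1)\to M^I(\La_2)$ with all
$n_{u',u}\in\ZM$. The inverse image of its graph is still graded, so the same proof shows that
$c_{xu}\mapsto\sum_{u'}n_{u',u}\,c_{xu'}$ is $\HC$-linear. This is the form taken, for these modules, by the
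functoriality studied in~\cite{hahn}.

\end{document}
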